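\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\dX}{{\partial X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
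\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[Perturbation of Positive Analytic Semigroups]
{Perturbation of Positive Analytic Semigroups without Smallness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic semigroup, positive semigroup, relatively bounded perturbation, dispersive operator, boundary perturbation}
\subjclass[2020]{47D06, 47A55, 47B65, 34G10}

\begin{document}

\begin{abstract}
The classical perturbation theorems for a generator $A$ of an analytic semigroup require the perturbation $P$ to be small or of lower order. We show that on Banach lattices positivity replaces both requirements. If the operators $A+sP$, $0\le s\le1$, generate positive $C_0$-semigroups on a common domain and one of these semigroups is analytic, then all those with $0<s<1$ are analytic. A corresponding result holds for perturbations $P:X\to X_{-1}$, which change the domain. In particular, dispersive perturbations of $A$-bound less than $1$ preserve analyticity of positive contraction semigroups, and the constant $1$ is optimal. As examples we treat boundary perturbations of top order and a singular integro-differential operator on $\rC[0,1]$.
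\end{abstract}
\maketitle

\section{Introduction}

A linear evolution equation
\[
\tag{ACP}
\tfrac{d}{dt}\,x(t)=Gx(t),\quad t\ge0,\qquad x(0)=x_0
\]
on a Banach space $X$ is parabolic if $G$ generates an analytic semigroup. The standard way to prove this for a complicated operator is to write $G=A+P$ with a known generator $A$. The basic theorem \cite[Thm.~III.2.10]{EN} applies when the $A$-bound of $P$ lies below a threshold which depends on $A$.

\smallbreak
Adler, Bombieri and Engel \cite[Thm.~2.4]{ABE} treated perturbations $P=BC$ which may change the domain of $A$. If $B$ loses $\beta$ and $C$ loses $\gamma$ powers of $A$, their condition is $\beta+\gamma<1$, that is, $P$ is of lower order. On the critical line $\beta+\gamma=1$ the general results assume that $P$ is small, as in \cite{HHK}, or that the associated feedback loop is well posed in the sense of Weiss and Staffans, as in \cite{ABDH}. Even for contraction semigroups on Hilbert spaces some such condition is needed, see Remark~\ref{rem:sharp}.(c).

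\smallbreak
Most second order equations, however, preserve positivity. For them, resolvent estimates at \emph{real} points come from a maximum principle, and the difficulty is to reach \emph{complex} points. Two results in this direction are closest to ours. Arendt and Rhandi \cite{AR} proved that a positive analytic semigroup stays analytic under a \emph{positive} perturbation $P:D(A)\to X$, provided that $A+P$ is resolvent positive. Gl\"uck \cite{Gl} proved that a positive semigroup which is \emph{dominated} by an analytic one is analytic. We also mention \cite{BE} on generation under positive structured perturbations. All these results rest on an order relation between the two semigroups. There is no such relation if $P$ is a drift, a diffusion or a conservative jump term.

\smallbreak
Our main result, Theorem~\ref{thm:main}, needs no sign, no smallness and no regularity of $P$. It concerns the two end points $(\beta,\gamma)=(0,1)$ and $(1,0)$ of the critical line. At the first one it gives the following.

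\smallbreak
\begin{quote}
\emph{On a segment of generators of positive $C_0$-semigroups with a common domain, either no semigroup is analytic, or all semigroups in the interior of the segment are analytic.}
\end{quote}
\smallbreak

\noindent
Hence, if a dispersive perturbation of a positive contraction semigroup is turned on gradually, then analyticity cannot be lost before the a priori estimate $\|Ax\|\le C(\|(A+sP)x\|+\|x\|)$ is lost. In particular, Gustafson's theorem \cite{Gu} on perturbations of $A$-bound less than $1$ has an analytic counterpart for positive semigroups, with the same universal constant. This constant cannot be improved.

\smallbreak
The proof shows that a positive semigroup which is not analytic contains, after rescaling and passing to a limit, a uniform rotation. Positivity of the perturbed resolvents for \emph{both} signs of the perturbation forces $P$ to act locally along this rotation. The perturbed equation then has finite speed of propagation, which contradicts analyticity. The construction of the rotation adapts the Perron--Frobenius theory of Lotz \cite{Lo} and \cite[Chap.~C-III]{Na}; Gl\"uck \cite{Gl} has used this theory to prove analyticity. The main new tool is the inequality in Lemma~\ref{lem:key}. We derive it by the penalization which Evans and Friedman \cite{EF} used for Bellman equations.

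\smallbreak
Section~\ref{sec:PoG} contains the main result and its proof. In Section~\ref{sec:ex} we consider boundary perturbations, a singular operator on $\rC[0,1]$ and an example showing optimality. Three auxiliary facts are collected in the Appendix.

\section{Perturbation of Generators}\label{sec:PoG}

\subsection{The Perturbation Result}

Let $A$ generate a $C_0$-semigroup on a complex Banach lattice $X$, and let $X_1$ and $X_{-1}$ be the associated Sobolev spaces, see \cite[Sect.~II.5.a]{EN}. For $s\in\RR$ we consider two types of perturbations.
\begin{itemize}
\item[(I)] $P\in\sL(X_1,X)$. Here $\tilde A_s:=A+sP\in\sL(X_1,X)$, and $A_s$ is this operator regarded as an operator on $X$ with domain $D(A)$.
\item[(II)] $P\in\sL(X,X_{-1})$. Here $\tilde A_s:=A_{-1}+sP\in\sL(X,X_{-1})$, and $A_s$ is the part of $\tilde A_s$ in $X$.
\end{itemize}
We write $\Sigma_\theta:=\{\lambda\ne0:|\arg\lambda|<\theta\}$. A densely defined operator $G$ generates a bounded analytic semigroup if and only if $\lambda R(\lambda,G)$ exists and is bounded for $\Re\lambda>0$. In this case it is bounded on $\Sigma_\theta$ for some $\theta>\frac\pi2$, see \cite[Sect.~3.7]{ABHN}.

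\begin{thm}\label{thm:main}
Let $P$ be of type \textup{(I)} or \textup{(II)}. Assume that for every $s\in[0,1]$ there exist $\omega,M\ge0$ such that for all real $\lambda>\omega$
\begin{enumerate}[(i)]
\item $\lambda-\tilde A_s$ is bijective,
\item $R(\lambda,A_s)\ge0$ and $\|\lambda R(\lambda,A_s)\|\le M$.
\end{enumerate}
If $A_s$ generates an analytic semigroup for one $s\in[0,1]$, then $A_s$ generates a positive analytic semigroup for every $s\in(0,1)$.
\end{thm}

For type (I), both conditions hold if every $A_s$ generates a positive $C_0$-semigroup. If two generators have the same domain, then their difference is of type (I) by the closed graph theorem. This gives the statement in the introduction.

\smallbreak
A real operator $G$ is \emph{dispersive} if for every real $x\in D(G)$ there exists $x'\ge0$ with $\|x'\|\le1$, $\la x,x'\ra=\|x^+\|$ and $\la Gx,x'\ra\le0$. On spaces of continuous functions this follows from the positive maximum principle. By Phillips' theorem \cite[Thm.~C-II.1.2]{Na}, a densely defined dispersive operator $G$ for which $I-G$ is surjective generates a positive contraction semigroup.

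\begin{cor}\label{cor:disp}
Let $A$ generate a positive contraction semigroup which is analytic, and let $P\in\sL(X_1,X)$.
\begin{enumerate}[(a)]
\item If $A+sP$ is closed and dispersive for all $s\in[0,1]$, then it generates an analytic semigroup for all $s\in[0,1)$.
\item If $P$ is dispersive and $A+sP$ is closed for all $s\in[0,1]$, then $A+P$ generates an analytic semigroup.
\item If $P$ is dispersive with $A$-bound less than $1$, then $A+P$ generates an analytic semigroup.
\end{enumerate}
All these semigroups are positive and contractive for $t\ge0$.
\end{cor}

\begin{proof}
(a) Dispersivity gives $\|x^\pm\|\le\|(I-A_s)x\|$ for real $x\in D(A)$. Since $A_s$ is closed, its graph norm is equivalent to that of $A$. Hence $I-\tilde A_s\in\sL(X_1,X)$ is bounded below for every $s\in[0,1]$. By the method of continuity these operators are surjective. So every $A_s$ generates a positive contraction semigroup, and Theorem~\ref{thm:main} applies.

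(b) Since $A$ generates a positive contraction semigroup, $\la Ax,x'\ra\le0$ for \emph{every} $x'\ge0$ with $\|x'\|\le1$ and $\la x,x'\ra=\|x^+\|$. Thus $A_s$ is dispersive for all $s\ge0$. Being bounded below is an open condition on $I-\tilde A_s$, so $A_s$ is closed for $s\in[0,1+\eps]$ and some $\eps>0$. Now apply (a) to $(1+\eps)P$.

(c) In this case $A+sP$ is closed for $s\in[0,1]$, see \cite[Lem.~III.2.4]{EN}.
\end{proof}

On $X=\rL^p$, $1<p<\infty$, positive contraction semigroups which are analytic have maximal regularity by a theorem of Weis \cite{We}. On these spaces the perturbations in Corollary~\ref{cor:disp} therefore preserve maximal regularity as well.

\begin{rem}\label{rem:sharp}
Let $\Lambda:=(-d^2/dx^2)^{1/2}$ on $\rL^2(\RR)$.
\begin{enumerate}[(a)]
\item The end points must be excluded. The operators $\frac d{dx}-(1-s)\Lambda$, $s\in[0,1]$, have domain $\mathrm H^1(\RR)$ and generate positive semigroups, which are analytic only for $s<1$. This also shows that the angle of analyticity is not preserved.
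\item Holomorphic instead of affine dependence on $s$ does not suffice, as $\frac d{dx}-(s-\frac12)^2\Lambda$ shows.
\item Positivity cannot be omitted. On $\ell^2(\mathbb N,\CC^2)$ let, for $\eps>0$,
\[
A:=\bigoplus_{n\ge1}n\begin{pmatrix}i&\eps\\-\eps&-1\end{pmatrix},\qquad
P:=\bigoplus_{n\ge1}n\begin{pmatrix}0&-\eps\\\eps&0\end{pmatrix}.
\]
Then $P$ is dissipative with $A$-bound $O(\eps)$. Every $A+sP$, $s\in\RR$, generates a contraction semigroup, and this semigroup is analytic if and only if $s\ne1$.
\item The theorem of Arendt and Rhandi is a special case. If $P\ge0$ and both $A$ and $A+P$ are resolvent positive, then $PR(\lambda_0,A)$ has spectral radius less than $1$ for some $\lambda_0$, see \cite{Vo}. Since $0\le PR(\lambda,A)\le PR(\lambda_0,A)$ for $\lambda\ge\lambda_0$, the Neumann series gives (i) and (ii) for $s\in[0,1+\eps]$.
\end{enumerate}
\end{rem}

\subsection{Proof of the Perturbation Result}

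We first put both types into a common form. Assume (i) and (ii), fix $s\in[0,1]$ and let $G:=A_s$. This operator is densely defined. For type (II) this holds because $D(G)$ is the preimage of $D(A)$ under the automorphism $R(\lambda,A_{-1})(\lambda-\tilde A_s)$ of $X$, where $\lambda$ is large.

For type (I) we put $Y:=X$, $W:=X'$ and
\[
R(\lambda):=R(\lambda,G),\qquad Q(\lambda):=PR(\lambda,G),\qquad R_\sigma(\lambda):=R(\lambda,A_{s+\sigma}).
\]
For type (II) and large $\mu$, the operator $(I+(\mu-\lambda)R(\lambda,G))(\mu-\tilde A_s)^{-1}$ is the inverse of $\lambda-\tilde A_s$ for every $\lambda\in\rho(G)$. Here we put $Y:=X'$, $W:=X$ and
\[
R(\lambda):=R(\lambda,G)',\qquad Q(\lambda):=\bigl((\lambda-\tilde A_s)^{-1}P\bigr)',\qquad R_\sigma(\lambda):=R(\lambda,A_{s+\sigma})'.
\]
In both cases these are bounded operators on $Y$, and for $\lambda,\mu\in\rho(G)$
\begin{equation}\label{eq:Q}
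Q(\lambda)=Q(\mu)\bigl(I+(\mu-\lambda)R(\lambda)\bigr),\qquad
R_\sigma(\lambda)=R(\lambda)\bigl(I-\sigma Q(\lambda)\bigr)^{-1}\quad\text{if }\|\sigma Q(\lambda)\|<1.
\end{equation}
Moreover, $R$ is the resolvent of an operator $G_Y$, namely $G$ or $G'$. The operator $P_Y:=Q(\lambda)(\lambda-G_Y)$ does not depend on $\lambda$, and $R_\sigma$ is the resolvent of $G_Y+\sigma P_Y$. By (ii) and the density of $D(G)$,
\begin{equation}\label{eq:approx}
\lim_{N\to\infty}\la NR(\lambda+N)h,z\ra=\la h,z\ra\qquad\text{for }h\in Y,\ z\in W.
\end{equation}

Finally, let $F:=W'$. Then $F=Y$ for type (II). For type (I), $Y$ is a sublattice of $F=X''$, and we extend our operators to $F$ by their biadjoints. In both cases they are adjoints of operators on $W$, which we mark by a lower star. All pairings are bilinear, and
\begin{equation}\label{eq:mod}
\la|h|,y\ra=\sup\bigl\{|\la h,z\ra|:z\in W,\ |z|\le y\bigr\}\qquad\text{for }h\in F,\ y\in W_+.
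\end{equation}
In particular, $h\mapsto\la|h|,y\ra$ is weak$^*$ lower semicontinuous.

\smallbreak
The proof of Theorem~\ref{thm:main} will be reduced to the following situation.

\begin{asu}\label{asu}
There exist $M\ge1$ and $K,\delta_0>0$ with $\delta_0K\le\frac14$ such that
\begin{enumerate}[(a)]
\item $\|\lambda R(\lambda)\|\le M$ and $\|Q(\lambda)\|\le K$ for all $\lambda>0$,
\item $R_\sigma(\lambda)\ge0$ for all $\lambda>0$ and $\sigma\in[-\delta_0,\delta_0]$,
\item for one $\sigma_0\in[-\delta_0,\delta_0]$ and one $\theta>\frac\pi2$, the function $\lambda R_{\sigma_0}(\lambda)$ is defined and bounded on $\Sigma_\theta$.
\end{enumerate}
\end{asu}

By Lemma~\ref{lem:respos} and \eqref{eq:mod}, $R(\lambda)$ then exists for $\Re\lambda>0$, and $|R(\lambda)h|\le R(\Re\lambda)|h|$ on $F$ as well as on $W$. For $\lambda>0$ we call $y\in W_+$ \emph{$\lambda$-excessive} if
\[
NR(\lambda+N)_*\,y\le y\qquad\text{for all }N>0.
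\]
The operator $Q(\lambda)$ need not be dominated by any positive operator. Nevertheless, it satisfies the following substitute for domination. This is the only place where we use positivity for both signs of $\sigma$.

\begin{lem}\label{lem:key}
Under Assumptions~\ref{asu} there exist $\delta_1,C_1>0$ such that
\begin{equation}\label{eq:key}
\la|Q(\lambda)h|,y\ra\le\frac4\delta\,\la|h|,y\ra+C_1\delta\,\|h\|\,\|y\|
\end{equation}
for all $\lambda>0$, $0<\delta\le\delta_1$, $h\in F$ and all $\lambda$-excessive $y\in W_+$.
\end{lem}

\begin{proof}
Choose $\delta_1\le\delta_0$ with $\delta_1^2K^2+\delta_1MK\le\frac12$, and fix $0<\delta\le\delta_1$ and $N>0$. The operators $R_\sigma(\lambda)$ are real for $\sigma\in[-\delta_0,\delta_0]$. Differentiating at $\sigma=0$ shows that $R(\lambda)Q(\lambda)$ is real. Since $R(\lambda)$ is injective on $Y$, also $Q(\lambda)$ and $P_Y$ are real. For $\lambda>0$ and real $h_+,h_-\in Y$ we consider the system
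\begin{equation}\label{eq:sys}
(\lambda+N-G_Y\mp\delta P_Y)\,u_\pm=h_\pm+N\,(u_+\wedge u_-)
\end{equation}
for real $u_+,u_-\in D(G_Y)$.

\smallbreak
\emph{Step 1: Solvability, uniformly in $N$.} Write $u_\pm=u\pm w$ and $h_\pm=h\pm d$. Then $u_+\wedge u_-=u-|w|$, so \eqref{eq:sys} is equivalent to
\[
(\lambda-G_Y)u=h+\delta P_Yw-N|w|,\qquad(\lambda+N-G_Y)w=d+\delta P_Yu.
\]
With $g:=(\lambda-G_Y)u$ this means $u=R(\lambda)g$, $w=R(\lambda+N)(d+\delta Q(\lambda)g)$ and
\begin{equation}\label{eq:g}
g=h+\delta Q(\lambda+N)\bigl(d+\delta Q(\lambda)g\bigr)-\bigl|NR(\lambda+N)\bigl(d+\delta Q(\lambda)g\bigr)\bigr|.
\end{equation}
The right-hand side is Lipschitz continuous in $g$ with constant at most $\frac12$. Hence \eqref{eq:sys} has a unique solution $\mathbf u=(u_+,u_-)=:\Psi_\lambda(\mathbf h)$ for each $\mathbf h=(h_+,h_-)$. In the maximum norm on pairs, $\Psi_\lambda$ is Lipschitz continuous with constant $L/\lambda$, where $L\ge1$ depends only on $M$ and $K$.

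\smallbreak
\emph{Step 2: $\Psi_\lambda$ maps positive pairs to positive pairs.} Let $\mathbf h\ge0$. The pair $\Psi_\lambda(\mathbf h)$ is a fixed point of
\[
\mathbf u\mapsto\Bigl(R_{\pm\delta}(\lambda+N)\bigl(h_\pm+N(u_+\wedge u_-)\bigr)\Bigr)_\pm .
\]
This map leaves the positive cone invariant, and for large $\lambda$ it is a strict contraction. This proves the claim for large $\lambda$. Next suppose that the claim holds for some $\lambda$, and let $0<\eps\le\lambda/(2L)$. Then $\Psi_{\lambda-\eps}(\mathbf h)$ is the fixed point of the strict contraction $\mathbf u\mapsto\Psi_\lambda(\mathbf h+\eps\mathbf u)$, which again leaves the cone invariant. By iteration the claim holds for all $\lambda>0$.

\smallbreak
\emph{Step 3: The estimate.} Let $h_+=h_-=h\in Y_+$, so that $d=0$. Below, $C$ depends only on $M$ and $K$. From \eqref{eq:g} we obtain first $\|g\|\le2\|h\|$, then $\|g-h\|\le C\delta\|h\|$, and finally
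\begin{equation}\label{eq:g2}
g=h-\delta\,\bigl|NR(\lambda+N)Q(\lambda)h\bigr|+\rho,\qquad\|\rho\|\le C\delta^2\|h\|.
\end{equation}
By Step~2 we have $R(\lambda)g=u\ge0$. Let $y$ be $\lambda$-excessive. For $\nu>0$ the element $z_\nu:=\nu\,(y-\nu R(\lambda+\nu)_*y)$ is positive and satisfies $R(\lambda)_*z_\nu=\nu R(\lambda+\nu)_*y$. Hence \eqref{eq:approx} gives
\[
\la g,y\ra=\lim_{\nu\to\infty}\la R(\lambda)g,z_\nu\ra\ge0.
\]
We insert \eqref{eq:g2} and let $N\to\infty$. By \eqref{eq:approx} and lower semicontinuity,
\[
\la|Q(\lambda)h|,y\ra\le\delta^{-1}\la h,y\ra+C\delta\,\|h\|\,\|y\|\qquad\text{for }h\in Y_+.
\]
For type (I) this extends to $h\in F_+$ by lower semicontinuity, since the positive part of the unit ball of $X$ is weak$^*$ dense in that of $X''$. A general $h\in F$ is a sum $\sum_{j=0}^3i^jh_j$ with $0\le h_j\le|h|$, and \eqref{eq:key} follows.
\end{proof}

The next lemma produces the rotation. We let $\TT:=\RR/2\pi\ZZ$ and $e_n(\vartheta):=e^{in\vartheta}$.

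\begin{lem}\label{lem:rot}
Let Assumptions~\ref{asu} hold and suppose that $\lambda R(\lambda)$ is unbounded on $\Re\lambda>0$. Then there exist
\begin{itemize}
\item a complex Banach lattice $E\ne\{0\}$ and $\ell\in E'$ with $\ell(h)>0$ for all $0\ne h\in E_+$,
\item a unital representation $(\chi,h)\mapsto\chi h$ of the algebra $\rC(\TT)$ on $E$ with $|\chi h|=|\chi|\,|h|$,
\item a pseudo-resolvent $R(\lambda)$, $\Re\lambda>0$, and operators $Q(\lambda)$, $R_\sigma(\lambda)$, $\lambda>0$, on $E$ which satisfy \eqref{eq:Q} and Assumptions~\ref{asu}.(a),\,(b),
\end{itemize}
such that the following holds for all $h\in E$ and $0\le\chi\in\rC(\TT)$.
\begin{enumerate}[(a)]
\item $\ell(R(\lambda)h)=\lambda^{-1}\ell(h)$ for $\Re\lambda>0$.
\item $R(\lambda)\,e_n=e_n\,R(\lambda+in)$ for $\Re\lambda>0$ and $n\in\ZZ$.
\item For $\mu>0$ and $0<\delta\le\delta_1$,
\[
\ell\bigl(\chi\,\mu R(\mu)|Q(\mu)h|\bigr)\le\frac4\delta\,\ell\bigl(\chi\,\mu R(\mu)|h|\bigr)+C_1M\delta\,\|\chi\|_\infty\|h\|.
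\]
\item The function $\lambda\mapsto\lambda\,\ell(\chi R_{\sigma_0}(\lambda)h)$ extends to a bounded holomorphic function on $\Sigma_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: Approximate eigenvectors.} Choose $\lambda_k$ with $\Re\lambda_k>0$ and $\|\lambda_kR(\lambda_k)\|\to\infty$. Since $\|R(\lambda)\|\le M/\Re\lambda$ and $\|R(\bar\lambda)\|=\|R(\lambda)\|$, we may assume that $\lambda_k=r_k(i+\eps_k)$ with $r_k>0$ and $\eps_k\to0$. Put
\[
R_k(\lambda):=r_kR(r_k\lambda),\qquad Q_k(\lambda):=Q(r_k\lambda).
\]
These families satisfy \eqref{eq:Q}, Assumptions~\ref{asu} and \eqref{eq:key} with constants independent of $k$. In this proof ``excessive'' refers to $R_k$. There exist $p_k\to0$ in $W$ such that $f_k:=R_k(i+\eps_k)_*p_k$ has norm $1$. With $g_k:=p_k-\eps_kf_k\to0$ the resolvent equation gives
\begin{equation}\label{eq:f}
f_k=R_k(\lambda+i)_*(\lambda f_k+g_k)\qquad\text{for }\Re\lambda>0.
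\end{equation}
Choose $\alpha_k,\tau_k>0$ with $\alpha_k\to0$, $\tau_k/\alpha_k\to0$ and $\|g_k\|/\tau_k\to0$, and define
\[
x_k:=R_k(\alpha_k)_*|\alpha_kf_k+g_k|,\qquad y_k:=x_k-|f_k|.
\]
Both sequences are bounded. By \eqref{eq:f} and Lemma~\ref{lem:respos}.(b), $x_k$ and $y_k$ are positive and $\alpha_k$-excessive. The resolvent equation also yields, for fixed $\lambda$ with $\Re\lambda>0$,
\begin{equation}\label{eq:inv}
\lambda R_k(\lambda)_*x_k-x_k=R_k(\lambda)_*\bigl(\alpha_kx_k-|\alpha_kf_k+g_k|\bigr)\to0.
\end{equation}

\smallbreak
\emph{Step 2: The space $E$.} Fix a free ultrafilter $\sU$ on $\mathbb N$. In the Banach lattice $\ell^\infty(F)$ consider the closed ideals
\[
\sI:=\bigl\{(h_k):\lim\nolimits_\sU\la|h_k|,x_k\ra=0\bigr\}\ \subseteq\ 
\sN:=\bigl\{(h_k):\lim\nolimits_\sU\la|h_k|,y_k\ra=0\bigr\}.
\]
Let $E:=\sN/\sI$ with the quotient norm, and put
\[
\ell(h):=\lim\nolimits_\sU\la h_k,x_k\ra=\lim\nolimits_\sU\la h_k,|f_k|\ra .
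\]
By the definition of $\sI$, this functional is strictly positive.

Both ideals are invariant under $(R_k(\lambda))_k$. Indeed, for large $k$
\[
\la|R_k(\lambda)h_k|,y_k\ra\le\la|h_k|,R_k(\Re\lambda)_*y_k\ra\le(\Re\lambda-\alpha_k)^{-1}\la|h_k|,y_k\ra,
\]
and the same holds with $x_k$. They are also invariant under $(Q_k(\lambda))_k$ for $\lambda>0$. To see this, note that $x_k$ and $y_k$ are $\lambda$-excessive for large $k$, apply \eqref{eq:key}, pass to the limit along $\sU$, and then let $\delta\to0$. We thus obtain operators $R(\lambda)$ and $Q(\lambda)$ on $E$. By the Neumann series, $R_\sigma(\lambda):=R(\lambda)(I-\sigma Q(\lambda))^{-1}$ is induced by the positive operators $r_kR_\sigma(r_k\lambda)$. The identities and bounds carry over to $E$, and (a) follows from \eqref{eq:inv}.

\smallbreak
\emph{Step 3: $E\ne\{0\}$.} Choose $a_k\in F_+$ with $\|a_k\|=\la a_k,|f_k|\ra=1$, and let $v_k:=\tau_kR_k(\tau_k)a_k$. By \eqref{eq:f} we have $|f_k|\le R_k(\tau_k)_*(\tau_k|f_k|+|g_k|)$, hence
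\[
\la v_k,|f_k|\ra\ge1-M\|g_k\|/\tau_k\to1.
\]
The resolvent equation gives
\[
\alpha_kR_k(\alpha_k)v_k-v_k=\tau_kR_k(\alpha_k)(v_k-a_k)\to0.
\]
Therefore
\[
\la v_k,x_k\ra\le\la\alpha_kR_k(\alpha_k)v_k,|f_k|\ra+M^2\|g_k\|/\alpha_k=\la v_k,|f_k|\ra+o(1).
\]
So $v:=(v_k)$ belongs to $\sN$, and $\ell(v)\ge1$.

\smallbreak
\emph{Step 4: The rotation.} Let $\pi_k$ be the representation of $\rC(\TT)$ on $F$ which Lemma~\ref{lem:sign} associates with $f_k$. The operators $(\pi_k(\chi))_k$ leave all ideals of $\ell^\infty(F)$ invariant, so they induce a representation on $E$. Let $h\in E_+$ and $\lambda>0$, and put $u:=e_1R(\lambda+i)e_{-1}h$. Then $|u|\le R(\lambda)h$. By Lemma~\ref{lem:sign} and \eqref{eq:f},
\[
\ell(u)=\lim\nolimits_\sU\la\pi_k(e_{-1})h_k,R_k(\lambda+i)_*f_k\ra
=\lambda^{-1}\lim\nolimits_\sU\la\pi_k(e_{-1})h_k,f_k\ra=\lambda^{-1}\ell(h)=\ell(R(\lambda)h).
\]
Since $\ell$ is strictly positive, $\Re u=R(\lambda)h\ge|u|$, and so $u=R(\lambda)h$. This is (b) for $n=1$ and $\lambda>0$. The general case follows by analytic continuation and iteration.

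\smallbreak
\emph{Step 5: Proof of \textup{(c)} and \textup{(d)}.} By Lemma~\ref{lem:sign} there exist $z_k\in W_+$ with $\|z_k\|\le\|\chi\|_\infty$ such that $\ell(\chi h)=\lim_\sU\la h_k,z_k\ra$ for all $h\in E$. We apply \eqref{eq:key} with the $\mu$-excessive elements $\mu R_k(\mu)_*z_k$ and take the infimum over the representatives of $h$. This gives (c). The functions $\lambda\mapsto\la\lambda r_kR_{\sigma_0}(r_k\lambda)h_k,z_k\ra$ are holomorphic and uniformly bounded on $\Sigma_\theta$. By Montel's theorem their limit along $\sU$ is holomorphic, which gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Reduction.} Let $J$ be the set of all $s\in[0,1]$ for which $A_s$ generates an analytic semigroup. These semigroups are positive by (ii). If $s\in J$, then the first formula in \eqref{eq:Q} shows that $Q(\lambda)$ is bounded on some right half-plane. By the second formula, $J$ is open in $[0,1]$. Since $J\ne\emptyset$ and $(0,1)$ is connected, it suffices to show that every $s\in(0,1)\cap\overline J$ belongs to $J$.

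Fix such an $s$. By (ii) and \eqref{eq:Q} there exist $\omega\ge0$, $M\ge1$ and $K>0$ such that $\|\lambda R(\lambda)\|\le M$ and $\|Q(\lambda)\|\le K$ for $\lambda>\omega$. Choose $0<\delta_0\le\frac1{4K}$ with $[s-\delta_0,s+\delta_0]\subseteq[0,1]$. For $|\sigma|\le\delta_0$ the resolvent $R_\sigma(\lambda)$ exists for all $\lambda>\omega$, and it is positive by (ii) and Lemma~\ref{lem:respos}. Choose $|\sigma_0|\le\delta_0$ with $s+\sigma_0\in J$. We enlarge $\omega$ so that $A_{s+\sigma_0}-\omega$ generates a bounded analytic semigroup, and replace $A$ by $A-\omega$. Then Assumptions~\ref{asu} hold.

Suppose that $s\notin J$. Then Lemma~\ref{lem:rot} applies, and from now on we work on $E$.

\smallbreak
\emph{Step 2: A commutation relation.} By Lemma~\ref{lem:rot}.(b) and the resolvent equation,
\[
e_nR(\lambda)=R(\lambda-in)e_n=R(\lambda)e_n+in\,R(\lambda)R(\lambda-in)e_n=R(\lambda)\bigl(e_n+e_n'R(\lambda)\bigr).
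\]
Trigonometric polynomials are dense in $\rC^1(\TT)$. Hence for all $\chi\in\rC^\infty(\TT)$ and $\lambda>0$
\begin{equation}\label{eq:comm}
\chi R(\lambda)=R(\lambda)T_\chi,\qquad\text{where }T_\chi:=\chi+\chi'R(\lambda).
\end{equation}
Together with Lemma~\ref{lem:rot}.(a) this gives
\begin{equation}\label{eq:ell}
\ell\bigl(\chi\,\mu R(\mu)w\bigr)=\ell(\chi w)+\ell\bigl(\chi'R(\mu)w\bigr)\qquad\text{for }w\in E,\ \mu>0.
\end{equation}

\smallbreak
\emph{Step 3: The perturbation is local.} We claim that for $\lambda>0$ and $\chi,\eta\in\rC^\infty(\TT)$ with disjoint supports
\begin{equation}\label{eq:loc}
\chi\,Q(\lambda)\,T_\eta=0.
\end{equation}
Replacing $\chi$ by a cut-off function which equals $1$ on $\supp\chi$, we may assume that $\chi\ge0$. Let $g=T_\eta g_0$ with $g_0\in E$, and put
\[
h_\mu:=g+(\mu-\lambda)R(\lambda)g=\eta g_0+\eta'R(\lambda)g_0+(\mu-\lambda)\,\eta R(\lambda)g_0 .
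\]
Then $Q(\mu)h_\mu=Q(\lambda)g$ by \eqref{eq:Q}, and $\|h_\mu\|=O(\mu)$ as $\mu\to\infty$. All derivatives $\chi^{(j)}$, $j\ge0$, annihilate $h_\mu$, and hence also $|h_\mu|$. Applying \eqref{eq:ell} three times we find
\[
\ell\bigl(\chi\,\mu R(\mu)|h_\mu|\bigr)=\mu^{-2}\,\ell\bigl(\chi'''R(\mu)|h_\mu|\bigr)=O(\mu^{-2}).
\]
Now Lemma~\ref{lem:rot}.(c) with $\delta=\mu^{-3/2}$ yields
\[
\ell\bigl(\chi\,\mu R(\mu)|Q(\lambda)g|\bigr)=O(\mu^{-1/2}).
\]
By \eqref{eq:ell} the left-hand side tends to $\ell(|\chi Q(\lambda)g|)$. Since $\ell$ is strictly positive, \eqref{eq:loc} follows.

\smallbreak
\emph{Step 4: The analytic semigroup does not propagate.} Let $0\le\chi,\eta\in\rC^\infty(\TT)$ be nonzero with supports at distance $d>0$, and let $h\in E$. For large $\lambda$ put $n:=\lfloor d\lambda/(8M)\rfloor$. Choose smooth functions $\chi_1,\dots,\chi_n$ with values in $[0,1]$ such that
\[
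\chi_j\eta=0,\qquad\chi_j=1\text{ near }\supp\chi_{j+1},\qquad\chi_n\chi=\chi,\qquad
\|\chi_j'\|_\infty\le\frac{2n}d\le\frac\lambda{4M}.
\]
Let $g:=(I-\sigma_0Q(\lambda))^{-1}\eta h$, so that $g=\eta h+\sigma_0Q(\lambda)g$. Since $I-T_{\chi_j}=T_{1-\chi_j}$, we obtain from \eqref{eq:loc} and \eqref{eq:comm}
\begin{align*}
T_{\chi_{j+1}}g&=\sigma_0\chi_{j+1}Q(\lambda)g+\chi_{j+1}'\chi_jR(\lambda)g\\
&=\sigma_0\chi_{j+1}Q(\lambda)T_{\chi_j}g+\chi_{j+1}'R(\lambda)T_{\chi_j}g .
\end{align*}
Thus $\|T_{\chi_{j+1}}g\|\le\frac12\|T_{\chi_j}g\|$, while $\|T_{\chi_1}g\|\le2\|\eta h\|$. As $\chi R_{\sigma_0}(\lambda)\eta h=\chi R(\lambda)T_{\chi_n}g$, it follows that
\[
\bigl\|\lambda\,\chi R_{\sigma_0}(\lambda)\eta h\bigr\|\le4M\,2^{-n}\,\|\chi\|_\infty\|\eta h\| .
\]
So the function $\lambda\mapsto\lambda\,\ell(\chi R_{\sigma_0}(\lambda)\eta h)$ decays exponentially as $\lambda\to+\infty$. By Lemma~\ref{lem:rot}.(d) and Lemma~\ref{lem:PL} it vanishes identically. In particular,
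\begin{equation}\label{eq:noprop}
\ell\bigl(\chi R_{\sigma_0}(1)\eta h\bigr)=0\qquad\text{whenever }\supp\chi\cap\supp\eta=\emptyset .
\end{equation}

\smallbreak
\emph{Step 5: Contradiction.} Fix $h\in E_+$ and put $b(\chi,\eta):=\ell(\chi R_{\sigma_0}(1)\eta h)$. Since $R_{\sigma_0}(1)\ge0$, we have $|b(\chi,\eta)|\le b(|\chi|,|\eta|)$. Let $(\varphi_j)$ be a finite smooth partition of unity on $\TT$ whose supports have diameter at most $\eps$. Then for all $j,l$ and $n\in\ZZ$
\[
\bigl|b(\varphi_je_{-n},\varphi_le_n)-b(\varphi_j,\varphi_l)\bigr|\le2|n|\eps\,b(\varphi_j,\varphi_l).
\]
Indeed, if the two supports are disjoint, then all terms vanish by \eqref{eq:noprop}. Otherwise we compare $e_{\pm n}$ with their values at a common point of the supports. Summing over $j,l$ and letting $\eps\to0$ gives $b(e_{-n},e_n)=b(1,1)$. By linearity,
\[
\ell\bigl(R_{\sigma_0}(1)h\bigr)=\ell\bigl(e_{-n}R_{\sigma_0}(1)e_nh\bigr)\qquad\text{for all }h\in E,\ n\in\ZZ.
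\]
The vectors $w_n:=(I-\sigma_0Q(1))^{-1}e_nh$ are bounded. By Lemma~\ref{lem:rot}.(a),\,(b) the right-hand side equals
\[
\ell\bigl(e_{-n}R(1)w_n\bigr)=\ell\bigl(R(1+in)e_{-n}w_n\bigr)=\frac{\ell(e_{-n}w_n)}{1+in},
\]
which tends to $0$ as $n\to\infty$. Hence
\[
0=\ell\circ R_{\sigma_0}(1)=\ell\circ(I-\sigma_0Q(1))^{-1}.
\]
This contradicts $\ell\ne0$. Therefore $s\in J$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Generic Example}

We use the framework of \cite[Sect.~3.1]{ABE}, which goes back to Greiner \cite{Gr}. Let $A_m$ be an operator on the Banach lattice $X$, let $\dX$ be a Banach space and let $L:D(A_m)\to\dX$ be linear. Assume that $A:=A_m|_{\ker L}$ generates an analytic semigroup, and that the Dirichlet operators
\[
L_\lambda:=\bigl(L|_{\ker(\lambda-A_m)}\bigr)^{-1}\in\sL(\dX,X),\qquad\lambda\in\rho(A),
\]
exist. For a Banach space $Z\supseteq D(A_m)$ with $X_1\hookrightarrow Z\hookrightarrow X$ and $\Phi\in\sL(Z,\dX)$ we put
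\[
G_\Phi:=A_m|_{\ker(L-\Phi)}.
\]
The hypotheses of \cite[Cor.~3.7]{ABE} imply $\|L_\lambda\|=O(\lambda^{\beta-1})$ and $\|\Phi R(\lambda,A)\|=O(|\lambda|^{\gamma-1})$ with $\beta+\gamma<1$. We now consider the case $\beta+\gamma=1$. At the end point $\beta=1$ no decay of $L_\lambda$ is required.

\begin{cor}
Let $\Phi\in\sL(X,\dX)$. Assume that for each $s\in[0,1]$ the operator $G_{s\Phi}$ generates a positive $C_0$-semigroup and $I-s\Phi L_\lambda$ is invertible for large $\lambda$. Then this semigroup is analytic for all $s\in[0,1)$.
\end{cor}

\begin{proof}
By \cite[Lem.~3.4]{ABE} we have $G_{s\Phi}=A_s$ for the perturbation $P:=(\lambda-A_{-1})L_\lambda\Phi$ of type (II). The operator $R(\lambda,A_{-1})(\lambda-\tilde A_s)=I-sL_\lambda\Phi$ is invertible together with $I-s\Phi L_\lambda$. So Theorem~\ref{thm:main} applies.
\end{proof}

Dynamic (Wentzell) boundary conditions belong to the other end point. Let $\dX$ be a Banach lattice. For a linear map $\Phi:D(A_m)\to\dX$ define an operator on $X\times\dX$ by
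\[
\sG_\Phi\tbinom x{Lx}:=\tbinom{A_mx}{\Phi x},\qquad x\in D(A_m).
\]
Its domain does not depend on $\Phi$. Hence Theorem~\ref{thm:main} gives the following, without any restriction on the order or the size of $\Psi$.

\begin{cor}
If $\sG_{\Phi+s\Psi}$ generates a positive $C_0$-semigroup for every $s\in[0,1]$ and $\sG_\Phi$ generates an analytic semigroup, then $\sG_{\Phi+s\Psi}$ generates an analytic semigroup for every $s\in[0,1)$.
\end{cor}

For $0<\beta<1$ and positive Dirichlet operators the situation is much simpler, and no segment is needed. The following argument is in the spirit of \cite{AR}.

\begin{prop}\label{prop:interior}
Let $\dX$ be a Banach lattice, $\Phi\in\sL(Z,\dX)$ and $0<\beta<1$. Assume that there exist $\omega,M\ge0$ such that
\begin{enumerate}[(i)]
\item $\|\Phi R(\lambda,A)\|\le M|\lambda|^{-\beta}$ for $\Re\lambda>\omega$,
\item $\|L_\lambda\|\le M\lambda^{\beta-1}$ and $\|(I-\Phi L_\lambda)^{-1}\|\le M$ for real $\lambda>\omega$,
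\item $R(\lambda,G_\Phi)$ and $D_\lambda:=L_\lambda(I-\Phi L_\lambda)^{-1}$ are positive for real $\lambda>\omega$.
\end{enumerate}
Then $G_\Phi$ generates an analytic semigroup.
\end{prop}

\begin{proof}
We enlarge $\omega$ so that $\lambda R(\lambda,A)$ is bounded for $\Re\lambda>\omega$. The operator $D_\lambda$ is the Dirichlet operator for $L-\Phi$. Hence for real $\lambda,\mu>\omega$
\[
R(\lambda,G_\Phi)=R(\lambda,A)+D_\lambda\Phi R(\lambda,A),\qquad
D_\lambda=\bigl(I+(\mu-\lambda)R(\lambda,G_\Phi)\bigr)D_\mu .
\]
For $x\in D(A)$ we have $\Phi R(\lambda,A)x=O(\lambda^{-1})$, so $\lambda R(\lambda,G_\Phi)x\to x$. Thus $G_\Phi$ is densely defined.

By Lemma~\ref{lem:respos}, the second formula extends $D_\lambda$ holomorphically to $\Re\lambda>\omega$, and the first formula remains valid there. Moreover, $D_\lambda=\sum_{k\ge0}(\mu-\lambda)^kR(\mu,G_\Phi)^kD_\mu$ for large $\mu$. As in the proof of that lemma, this gives $|D_\lambda g|\le D_{\Re\lambda}|g|$. Consequently,
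\[
\|R(\lambda+\omega,G_\Phi)\|\le C\,(\Re\lambda)^{\beta-1}|\lambda|^{-\beta}\qquad\text{for }\Re\lambda>0.
\]
Fix $\eps>0$ with $C\eps^\beta\le\frac12$. The estimate shows that $\lambda R(\lambda+\omega,G_\Phi)$ is bounded for $\Re\lambda\ge\eps|\Im\lambda|$. At $\lambda=(\eps\pm i)\tau$, $\tau>0$, it gives the bound $1/(2\eps\tau)$ for the resolvent. By the Neumann series, the bound $1/(\eps\tau)$ holds on the segment from $\lambda$ to $\pm i\tau$. This covers the rest of the half-plane.
\end{proof}

\subsection{A Singular Integro-Differential Operator on $\mathbf{C[0,1]}$}

Let $c\in\rC[0,1]$ be real, and let $x\mapsto\mu_x$ be a weak$^*$ continuous map from $[0,1]$ to the finite positive Borel measures on $[0,1]$. On the domain
\[
D:=\bigl\{u\in\rC^2[0,1]:u'(0)=u'(1)=0\bigr\}
\]
we consider
\[
(Gu)(x):=u''(x)+\frac{c(x)}x\,u'(x)+\int_{[0,1]}\frac{2\,(u(xy)-u(x))}{x^2(1-y^2)}\,d\mu_x(y).
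\]
At $x=0$ and $y=1$ the quotients are defined by continuity. This is a Bessel type operator with jumps towards the origin, possibly of infinite intensity. Near $x=0$ all three terms scale in the same way, so none of them is of lower order.

\begin{thm}
If $\mu_x([0,1])<1+c(x)$ for all $x\in[0,1]$, then $G$ generates a positive contraction semigroup on $\rC[0,1]$ which is analytic and compact.
\end{thm}

\begin{proof}
The operator $Au:=u''$ with domain $D$ generates a positive contraction semigroup which is analytic, see \cite[Sect.~VI.4]{EN}. For $u\in D$ put
\[
q(x):=\frac{u'(x)}x=\int_0^1u''(tx)\,dt,\qquad
m(x,y):=\int_0^1q\Bigl(x\sqrt{y^2+t(1-y^2)}\Bigr)dt.
\]
Both functions are continuous, and $\|m\|_\infty\le\|q\|_\infty\le\|u''\|_\infty$. A substitution shows that $m(x,y)=2(u(x)-u(xy))/(x^2(1-y^2))$ for $x>0$ and $y<1$. Hence $G=A+P$, where
\[
(Pu)(x):=c(x)q(x)-\int_{[0,1]}m(x,y)\,d\mu_x(y)
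\]
defines $P\in\sL(X_1,X)$. By compactness there exists $\eps>0$ such that
\[
\kappa_s(x):=1+s\bigl(c(x)-\mu_x([0,1])\bigr)\ge\eps\qquad\text{for }x\in[0,1],\ s\in[0,1+\eps].
\]
Fix such an $s$, and let $u\in D$ be real.

\smallbreak
(i) \emph{$A_s$ is dispersive.} Let $u$ attain its maximum at $x$. Then $u'(x)=0$ and $u''(x)\le0$. If $x>0$, then $q(x)=0$ and $m(x,\cdot)\ge0$, so $(A_su)(x)\le0$. If $x=0$, then $(A_su)(0)=\kappa_s(0)u''(0)\le0$.

\smallbreak
(ii) \emph{$A_s$ is closed.} Replacing $u$ by $-u$ if necessary, we find $x$ with $q(x)=\|q\|_\infty$. If $x>0$, then $q'(x)\ge0$, so $u''(x)=q(x)+xq'(x)\ge q(x)$. If $x=0$, then $u''(x)=q(x)$. In both cases
\[
(A_su)(x)\ge\kappa_s(x)\|q\|_\infty\ge\eps\|q\|_\infty .
\]
Since $\|Pu\|_\infty\le C\|q\|_\infty$, we obtain $\|u''\|_\infty\le C'\|A_su\|_\infty$.

\smallbreak
Now Corollary~\ref{cor:disp}.(a), applied to $(1+\eps)P$, shows that $G$ generates a positive contraction semigroup which is analytic. It is compact since $D$ embeds compactly into $\rC[0,1]$.
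\end{proof}

The $A$-bound of $P$ is at least $|c(0)-\mu_0([0,1])|$, so it can be arbitrarily large. Note also that the verification involved no complex spectral parameter.

\subsection{Optimality of the Relative Bound}

The next example shows that the constant $1$ in Corollary~\ref{cor:disp}.(c) is optimal. It also shows that closedness in (b) cannot be replaced by the assumption that the closure of $A+P$ is a generator.

\begin{thm}
For every $b>1$ there exist a generator $A$ of a positive analytic contraction semigroup on $c_0$ and a dispersive operator $P$ on $D(A)$ with $\|Pu\|\le b\|Au\|$, such that the closure of $A+P$ generates a positive contraction semigroup which is not analytic.
\end{thm}

\begin{proof}
For $m\ge1$ let $n:=m^2$ and $\Gamma_m:=(\ZZ/m\ZZ)\times\{0,\dots,n\}$. Put $\kappa:=\frac{b-1}{2b}$. For functions $u$ on $\Gamma_m$, with the convention $u(k,n+1):=0$, define
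\begin{align*}
(A^{(m)}u)(k,j)&:=b^j\bigl(u(k,j+1)-u(k,j)\bigr),\\
(P^{(m)}u)(k,j)&:=\begin{cases}b^j\bigl(u(k,j-1)-u(k,j)\bigr),&j\ge1,\\
\kappa\bigl(u(k+1,0)-u(k,0)\bigr),&j=0.\end{cases}
\end{align*}
Both operators satisfy the positive maximum principle. On the space $c_0$ over the disjoint union of the sets $\Gamma_m$, let $A:=\bigoplus m^2A^{(m)}$ with maximal domain, and let $P:=\bigoplus m^2P^{(m)}$ on $D(A)$.

\smallbreak
(i) \emph{$A$ generates an analytic semigroup.} For $\Re\lambda>0$ the solution of $(\lambda-A^{(m)})u=f$ is
\[
u(k,j)=\sum_{i=j}^n\frac{f(k,i)}{\lambda+b^i}\prod_{l=j}^{i-1}\frac{b^l}{\lambda+b^l},
\]
and $|\lambda+b^l|\ge\max\{|\lambda|,b^l\}$. Hence, in the sum for $\lambda u(k,j)$, the coefficient of $f(k,j)$ has modulus at most $1$. For $i>j$ the coefficient of $f(k,i)$ has modulus at most $\min\{|\lambda|b^{-i},b^{i-1}/|\lambda|\}$. Summing two geometric series, we bound $\|\lambda R(\lambda,A^{(m)})\|$ independently of $\lambda$ and $m$.

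\smallbreak
(ii) \emph{The relative bound.} For $j\ge1$ we have $(P^{(m)}u)(k,j)=-b\,(A^{(m)}u)(k,j-1)$. Moreover, $u(k,0)=-\sum_ib^{-i}(A^{(m)}u)(k,i)$, which gives $|(P^{(m)}u)(k,0)|\le\|A^{(m)}u\|$. Thus $\|Pu\|\le b\|Au\|$.

\smallbreak
(iii) \emph{The sum.} The closure of $A+P$ is $G:=\bigoplus m^2(A^{(m)}+P^{(m)})$, which generates a positive contraction semigroup. For $0\le j\le n+1$ put
\[
h_j:=1-\frac j{n+1},\qquad
\psi_j:=-\sum_{l=1}^n\frac{\min\{j,l\}\,(n+1-\max\{j,l\})}{n+1}\;b^{-l}h_l .
\]
Then $\psi_0=\psi_{n+1}=0$ and $-\sum_{l\ge1}lb^{-l}\le\psi_j\le0$. For $1\le j\le n$ we have
\[
b^j(\psi_{j+1}-2\psi_j+\psi_{j-1})=h_j .
\]
Let $\vartheta:=2\pi/m$, $\tau_m:=\kappa\vartheta/(1-\psi_1)$ and $u_m(k,j):=e^{i\vartheta k}(h_j+i\tau_m\psi_j)$. The function $e^{-i\vartheta k}(A^{(m)}+P^{(m)}-i\tau_m)u_m$ equals $\tau_m^2\psi_j$ for $j\ge1$. For $j=0$ it equals
\[
-\frac1{n+1}+\kappa\bigl(e^{i\vartheta}-1-i\vartheta\bigr).
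\]
Both expressions are $O(m^{-2})$. Hence $(G-im^2\tau_m)u_m$ and $u_m$ are bounded, while $\|u_m\|\ge1$ and $m^2\tau_m\to\infty$. This is impossible for the generator of an analytic semigroup.
\end{proof}

\section{Conclusions}

For positive semigroups, analyticity survives perturbations of the same order as the generator, as long as positivity and the real resolvent estimate hold on a segment extending slightly beyond the perturbed operator. Compared with earlier work, Theorem~\ref{thm:main} and Corollary~\ref{cor:disp}
\begin{itemize}
\item need neither a gap in the order, unlike \cite{ABE}, nor smallness, unlike \cite[Thm.~III.2.10]{EN} and \cite{HHK},
\item need no order relation between the two semigroups, unlike \cite{AR,Gl},
\item hold on all Banach lattices, including $\rL^1$ and spaces of continuous functions.
\end{itemize}
Two questions remain open. The proof is indirect and gives no explicit lower bound for the angle of analyticity. Also, for $\beta+\gamma=1$ with $0<\beta<1$ we have treated only boundary perturbations with positive Dirichlet operators, in Proposition~\ref{prop:interior}. We do not know whether Theorem~\ref{thm:main} extends to general perturbations of this kind.

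\appendix
\section{}

The following facts are essentially known. We include short proofs in the form needed above.

\begin{lem}\label{lem:respos}
Let $G$ be an operator on a complex Banach lattice such that $(0,\infty)\subseteq\rho(G)$ and $R(\lambda):=R(\lambda,G)\ge0$ for large $\lambda$.
\begin{enumerate}[(a)]
\item $R(\lambda)$ exists for $\Re\lambda>0$. It is positive and decreasing on $(0,\infty)$, and $|R(\lambda)z|\le R(\Re\lambda)|z|$.
\item Let $\alpha>0$ and $\tau\in\RR$. Both $y=R(\alpha)|z|$ and $y=R(\alpha)|z|-|R(\alpha+i\tau)z|$ satisfy $y\ge0$ and $NR(\lambda+N)y\le y$ for all $\lambda\ge\alpha$ and $N>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \cite[Prop.~3.11.2]{ABHN}, the spectral bound $s(G)$ of a resolvent positive operator belongs to its spectrum if it is finite, and the resolvent is positive and decreasing on $(s(G),\infty)$. Hence $s(G)\le0$. For large $\mu$ the Taylor series at $\mu$ gives
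\[
|R(\lambda)z|\le\sum_{k\ge0}|\mu-\lambda|^kR(\mu)^{k+1}|z|=R(\mu-|\mu-\lambda|)|z|,
\]
and $\mu-|\mu-\lambda|\to\Re\lambda$ as $\mu\to\infty$.

(b) By (a), $y\ge0$ and it suffices to consider $\lambda=\alpha$. We have
\[
NR(\alpha+N)R(\alpha)|z|=R(\alpha)|z|-R(\alpha+N)|z|,
\]
which settles the first case. The vector $f:=R(\alpha+i\tau)z$ satisfies $f=R(\alpha+N+i\tau)(z+Nf)$. Therefore
\[
NR(\alpha+N)\bigl(R(\alpha)|z|-|f|\bigr)=R(\alpha)|z|-R(\alpha+N)(|z|+N|f|)\le R(\alpha)|z|-|f|.\qedhere
\]
\end{proof}

The next lemma is a dual version of the signum operator, cf.\ \cite[Sect.~C-I.8]{Na}.

\begin{lem}\label{lem:sign}
Let $W$ be a complex Banach lattice and $0\ne f\in W$. There is a unital algebra homomorphism $\pi:\rC(\TT)\to\sL(W')$ such that for all $h\in W'$ and $\chi\in\rC(\TT)$
\[
|\pi(\chi)h|=\pi(|\chi|)|h|\le\|\chi\|_\infty|h|,\qquad\la\pi(\chi)h,|f|\ra=\la h,z_\chi\ra .
\]
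Here $z_\chi\in W$ satisfies $z_{e_1}=f$, and $0\le z_\chi\le\|\chi\|_\infty|f|$ if $\chi\ge0$.
\end{lem}

\begin{proof}
By Kakutani's theorem we identify the ideal generated by $|f|$ with a space $\rC(\Omega)$, such that $|f|=1$. Then $f=e^{i\varphi}$ for a continuous map $\varphi:\Omega\to\TT$. Put $z_\chi:=\chi\circ\varphi$. Multiplication by $z_\chi$ extends to a bounded operator $m_\chi$ on the closure $W_0$ of this ideal. The annihilator $W_0^\perp$ is a projection band in $W'$, and restriction identifies the complementary band with $W_0'$. We let $\pi(\chi)$ be $m_\chi'$ on the complementary band and $\chi(0)I$ on $W_0^\perp$. Since $W_0'$ is a lattice of measures on $\Omega$ on which $m_\chi'$ multiplies by $z_\chi$, the assertions follow.
\end{proof}

\begin{lem}\label{lem:PL}
Let $\phi$ be bounded and holomorphic on $\Sigma_\theta$, where $\frac\pi2<\theta\le\pi$. If $|\phi(\lambda)|\le Ce^{-c\lambda}$ for some $c>0$ and all large real $\lambda$, then $\phi=0$.
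\end{lem}

\begin{proof}
Let $a:=2\theta/\pi>1$ and $\psi(z):=\phi((z+1)^a)$ for $\Re z\ge0$. For each $t>0$ the function $e^{tz}\psi(z)$ is of exponential type and bounded on the positive real axis. On the imaginary axis it is bounded by $\|\phi\|_\infty$. We apply the Phragm\'en--Lindel\"of theorem first in the two quadrants and then in the half-plane. This gives $|\psi(z)|\le\|\phi\|_\infty e^{-t\Re z}$. Now let $t\to\infty$.
\end{proof}

\end{document}
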